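\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{subsec}[equation]{}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\hf}{\tfrac12}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\scl}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\C}{\mathrm C}
\newcommand{\bA}{\bar A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Graded-prime Lie algebras of symplectic type]{Graded-Simple and Graded-Prime Lie Algebras of Symplectic Type}
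\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the coordinate algebra of a graded-simple Lie algebra of type $\C_2$ is associative or of Clifford type, whatever the abelian grading group $G$. This was known for Lie $G$-tori, for division-graded algebras, and for torsion-free $G$. For graded-prime Lie algebras the dichotomy fails, and we prove that one more construction accounts for all the exceptions. In characteristic zero, and with no nondegeneracy or finiteness hypothesis, the coordinate algebra embeds in an associative algebra with involution, is of Clifford type, or embeds in an algebra built from a Poisson superalgebra.
\end{abstract}
\maketitle

\section{Introduction}

The core of an extended affine Lie algebra is a Lie torus. The study of these algebras therefore leads to Lie algebras with two compatible gradings, one by a finite root system and one by an abelian group $G$. For the root system $\C_r$, such a Lie algebra is built from a coordinate algebra $\fa=A\oplus B$. When $r\ge3$, the Jacobi identity alone makes $\fa$ associative or alternative \cite{ABG}. When $r=2$, it does not even supply a skew product on $B$, and further hypotheses are needed to identify $\fa$.

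Allison and Gao \cite{AG} determined the coordinates of the cores of type $\C_r$. Benkart and Yoshii \cite{BY} then used identities of Seligman \cite{Se} to prove that a centerless Lie $G$-torus of type $\C_2$ is coordinatized by an associative $G$-torus with involution or by a Clifford $G$-torus. Neher and Toc\'on \cite{NT} extended this dichotomy to two larger classes: the division-graded algebras for arbitrary $G$, and the graded-simple algebras for torsion-free $G$. Their work rests on the theory of Jordan systems with a triangle, due to McCrimmon and Neher \cite{MN}. More recently, Laliena, L\'opez Sol\'is and Shestakov \cite{LLS} described the coordinates of an arbitrary Jordan algebra with a triangle by identities, and asked whether types other than these two exist.

In this paper we first remove the restriction on $G$ in the graded-simple case (Theorem \ref{thm:simple}). We then ask whether the dichotomy holds, up to embeddings, for all graded-prime algebras. It does not (Proposition \ref{prop:ex}). Our main result, Theorem \ref{thm:main}, says that every exception embeds in an algebra constructed from a Poisson superalgebra. The exceptions are never finitely generated, and they always contain absolute zero divisors (Corollary \ref{cor:fg}).

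The main theorem is an embedding theorem, modelled on Zelmanov's description of the prime nondegenerate Jordan algebras \cite{Z}, but it assumes no nondegeneracy. The subalgebra $H$ of Section 3 is the hermitian part of \cite{MN}, and the quotient construction in Section 5 is Martindale's \cite{Ma}. Poisson brackets were brought into Jordan theory by Kantor \cite{K}. Prime degenerate Jordan algebras were constructed from them by Medvedev and Zelmanov \cite{MZ} and by Skosyrskii \cite{Sk}, and our example is a Lie counterpart of those constructions. What is new here is the converse: in type $\C_2$, Poisson superalgebras are the only additional source of prime algebras.

\section{Preparation}

\emph{All algebras are over a field $\F$ of characteristic zero, $G$ is an arbitrary abelian group, and ``graded'' means $G$-graded.}

\begin{defn}
Let $\Delta$ be the root system $\C_r$, $r\geq 2$. A graded Lie algebra $\scl$ is \emph{$(\C_r,G)$-graded} if it contains $\g=\fsp_{2r}(\F)$ in degree $0$, if $\scl=\bigoplus_{\mu\in\Delta\cup\{0\}}\scl_\mu$ relative to a split Cartan subalgebra of $\g$, and if $\scl_0=\sum_{\mu\in\Delta}[\scl_\mu,\scl_{-\mu}]$. It is \emph{graded-simple} if its only graded ideals are $0$ and $\scl$. It is \emph{graded-prime} if $[\mathcal I,\mathcal I']\ne0$ for all nonzero graded ideals $\mathcal I,\mathcal I'$.
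\end{defn}

Graded-simple algebras are graded-prime, and graded-prime algebras are centerless. A centerless Lie $G$-torus is graded-simple \cite[Sec.~5]{BY}.

\begin{subsec}\textbf{Coordinates.}\label{sub:coord}\end{subsec}

We recall the following facts from \cite{ABG} and \cite[Secs.~2, 3]{BY}. Let $\fs$ be the space of traceless $2r\times2r$ matrices that are self-adjoint for the symplectic form. A centerless $(\C_r,G)$-graded Lie algebra has the form
\[
\scl=\fsp_{2r}(\fa)=(\g\ot A)\oplus(\fs\ot B)\oplus D ,
\]
and it is determined by its graded \emph{coordinate algebra} $\fa=A\oplus B$. We write $\sigma$ for the map that is $1$ on $A$ and $-1$ on $B$. If $r\ge4$, then $\fa$ is associative with involution $\sigma$. If $r=3$, then $\fa$ is alternative with involution $\sigma$, and $A$ lies in its nucleus.

\emph{From now until Theorem \ref{thm:main} we take $r=2$.} The letters $a,a',\dots$ denote elements of $A$, and $b,b',\dots$ denote elements of $B$. The space $\fa$ has a commutative product $yz$ with unit $1\in A$. It also has a skew bracket $[y,z]$, which is defined only when $y$ or $z$ lies in $A$. These operations are one half of $y\circ z$ and $[y,z]$ in \cite{BY}, and
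\[
AA+BB+[A,B]\subseteq A,\qquad AB+[A,A]\subseteq B .
\]
Let $L_y$ be multiplication by $y$, and put $D_{y,z}=[L_y,L_z]$. Then $D=D_{A,A}+D_{B,B}$, and $D$ acts on the coordinates by derivations. For $x,x'\in\g$ and $s,s'\in\fs$,
\begin{equation}\label{eq:lie}
\begin{aligned}
{}[x\ot a,x'\ot a']&=[x,x']\ot aa'+x\circ x'\ot[a,a']+\tr(xx')D_{a,a'},\\
[x\ot a,s\ot b]&=[x,s]\ot ab+x\circ s\ot[a,b],\\
[s\ot b,s'\ot b']&=[s,s']\ot bb'+\tr(ss')D_{b,b'},
\end{aligned}
\end{equation}
where $u\circ v=uv+vu-\hf\tr(uv)\,\mathrm{id}$ for matrices $u,v$.

Seligman's identities \cite[pp.~88--95]{Se}, which are listed at the start of \cite[Sec.~5]{BY}, give the following for all $y,z\in\fa$:
\begin{gather}
(aa')y=a(a'y)+[a',[a,y]],\qquad (ab)b'=a(bb')+[b,[a,b']],\label{eq:as}\\
[a,yz]=[a,y]z+y[a,z],\qquad [aa',b]=a[a',b]+a'[a,b],\label{eq:leib}\\
[bb',b'']+[b'b'',b]+[b''b,b']=0,\label{eq:cyc}\\
D_{[a,a'],b}=D_{[b,a'],a}-D_{[b,a],a'},\qquad D_{bb',a}+D_{b'a,b}+D_{ba,b'}=0.\label{eq:D}
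\end{gather}
The first identity in \eqref{eq:as} implies
\begin{equation}\label{eq:Dad}
D_{a,a'}=[\ad a,\ad a'] .
\end{equation}

An \emph{ideal} of $\fa$ is a subspace $I=I_A\oplus I_B$, with $I_A\subseteq A$ and $I_B\subseteq B$, that absorbs products and brackets. It gives an ideal
\[
\widehat I=(\g\ot I_A)\oplus(\fs\ot I_B)\oplus(D_{I_A,A}+D_{I_B,B})
\]
of $\scl$. Conversely, a nonzero ideal of $\scl$ is a $\g$-submodule that is not contained in $D$, so its coordinates form a nonzero ideal of $\fa$. Hence $\scl$ is graded-simple if and only if $0$ and $\fa$ are the only graded ideals of $\fa$.

An \emph{embedding} $\fa\to\fa'$ is an injective graded linear map that respects $1$, $\sigma$, the product and the bracket. It exhibits $\fsp_4(\fa)$ as the quotient of a subalgebra of $\fsp_4(\fa')$ by its center.

\begin{subsec}\textbf{Examples of coordinate algebras.}\label{sub:ex}\end{subsec}

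(1) Let $(R,*)$ be a unital associative algebra with involution, and let $A$ and $B$ be its symmetric and skew elements. Then $R$ is a coordinate algebra under $yz=\hf(y*z+z*y)$ and $[y,z]=\hf(y*z-z*y)$. We call such coordinate algebras \emph{associative}.

(2) We say $\fa$ is of \emph{Clifford type} if all its brackets vanish. By \eqref{eq:as}, this means that $A$ is commutative and associative, $B$ is an $A$-module, and $bb'$ is a symmetric $A$-bilinear form on $B$.

(3) Let $Q=Q_{\bar0}\oplus Q_{\bar1}$ be a unital Poisson superalgebra. Thus $Q$ is associative and supercommutative, and it has a Lie superbracket with
$\{fg,h\}=f\{g,h\}+(-1)^{|g||h|}\{f,h\}g$.
Put $A=Q_{\bar0}\times Q_{\bar1}$ and $B=Q_{\bar1}\times Q_{\bar0}$. For $a=(\al,\vp)$ and $b=(\nu,\beta)$, define
\begin{equation}\label{eq:P}
\begin{aligned}
aa'&=(\al\al',\ \al\vp'+\al'\vp), & [a,a']&=(0,\ \{\al,\al'\}+\vp\vp'),\\
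ab&=(\al\nu,\ \al\beta+\{\vp,\nu\}), & [a,b]&=(\vp\nu,\ \{\al,\nu\}),\\
bb'&=(\{\nu,\nu'\},\ \nu\beta'+\nu'\beta).
\end{aligned}
\end{equation}
We denote the result by $\fa(Q)$.

To see that $\fa(Q)$ is a coordinate algebra, let $V$ be the five-dimensional space $\fs$. The scalar $\{s,s'\}=ss'+s's$ is a nondegenerate symmetric form on $V$, and it extends to a Poisson bracket on the exterior algebra $\La(V)$. Hence $\La(V)\ot Q$ is a Lie superalgebra under
\[
[y\ot p,z\ot q]=(-1)^{|p||z|}\big(\{y,z\}\ot pq-2\,y\wedge z\ot\{p,q\}\big).
\]
Send a wedge of pairwise orthogonal vectors to their matrix product. This identifies $\La^0(V),\dots,\La^5(V)$ with $\F\,\mathrm{id},\,\fs,\,\g,\,\g,\,\fs,\,\F\,\mathrm{id}$, respectively. For a matrix $u$, let $u_k\in\La^k(V)$ correspond to the component of $u$ in the $k$-th of these spaces, with $u_k=0$ for other $k$. For $y\in\La^k(V)$ and $z\in\La^l(V)$, a check on monomials gives
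\[
y\wedge z=(yz)_{k+l},\qquad \{y,z\}=2(yz)_{k+l-2}.
\]
Now put $x\ot(\al,\vp)=x_2\ot\al-x_3\ot\vp$ and $s\ot(\nu,\beta)=s_1\ot\nu-s_4\ot\beta$. The $\g$- and $\fs$-components of the brackets of these elements are those of \eqref{eq:lie}, with the operations \eqref{eq:P}. So the nonzero root spaces of the Lie algebra $(\La(V)\ot Q)_{\bar0}$ generate a $\C_2$-graded subalgebra with coordinate algebra $\fa(Q)$.

\section{The coordinate algebra of a $(\C_2,G)$-graded Lie algebra}

In this section $\fa$ is an arbitrary coordinate algebra. Call a subspace $U\subseteq A$ \emph{stable} if $AU+[U,B]\subseteq U$, and in that case set
\[
U'=\{b\in B\mid bB+[A,b]\subseteq U\}.
\]

\begin{lem}\label{lem:stable}
If $U$ is stable, then $UB+[U,A]+AU'\subseteq U'$. Moreover, $U\oplus M$ is an ideal of $\fa$ whenever $UB+[U,A]\subseteq M\subseteq U'$ and $AM\subseteq M$.
\end{lem}

\begin{proof}
Let $u\in U$. By \eqref{eq:as} and \eqref{eq:leib}, the following elements lie in $U$:
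\begin{align*}
[u,a]b&=[u,ab]-a[u,b], & [a',[u,a]]&=(ua')a-u(a'a),\\
(ub)b'&=u(bb')+[b,[u,b']], & [a,ub]&=[a,u]b+u[a,b].
\end{align*}
If $b\in U'$, then $(ab)b'=a(bb')+[b,[a,b']]$ and $[a',ab]=[a',a]b+a[a',b]$ lie in $U$ as well. This proves the first assertion, and the second follows from the definitions.
\end{proof}

Let $B_h$ be the span of $A[A,A]$, and put $H=A\oplus B_h$. By \eqref{eq:as}, $AB_h\subseteq B_h$. Define operators on $\fa$ by
\[
l_a=L_a+\ad a,\qquad r_a=L_a-\ad a .
\]
Since $[\ad a,L_y]=L_{[a,y]}$, equation \eqref{eq:Dad} gives $[l_a,r_{a'}]=0$. For a word $w=a_1\ot\dots\ot a_n$ in the tensor algebra of $A$, put
\[
l(w)=l_{a_1}\cdots l_{a_n},\qquad r(w)=r_{a_n}\cdots r_{a_1},\qquad \pi(w)=l(w)1=r(w)1 ,
\]
and extend these maps linearly.

\begin{lem}\label{lem:H}
The space $H$ is an associative algebra with involution $\sigma$, generated by $A$, under a product $*$ satisfying $\pi(w)*h=l(w)h$ and $h*\pi(w)=r(w)h$. On all of $\fa$ we have
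\begin{equation}\label{eq:lr}
l(w)+r(w)=2L_{\pi(w)} .
\end{equation}
In particular, the operations on $H$ are those of Example \ref{sub:ex}\,(1).
\end{lem}

\begin{proof}
The image of $\pi$ contains $1$ and is invariant under all $l_a$ and $r_a$, hence under all $L_a$ and $\ad a$. So it contains $H$. Since $H$ is itself invariant, the image equals $H$. The two expressions for $\pi$ show that $\ker\pi$ is both a left and a right ideal, and this defines $*$. The relation $\sigma l_a\sigma=r_a$ shows that $\sigma$ is an involution.

Put $h=\pi(w)$. Then $l(w)a=r_ah$ and $r(w)a=l_ah$, so \eqref{eq:lr} holds on $A$. On $B$ we use induction on the length of $w$. Since $r_ab=l_ab-2[a,b]$, we have
\begin{align*}
\big(l_al(w)+r(w)r_a\big)b&=l_a\big(l(w)+r(w)\big)b-2r(w)[a,b]
=2l_a(hb)-2l_{[a,b]}h\\
&=2\big(a(hb)+[h,[a,b]]+[a,h]b\big)=2(l_ah)b .
\end{align*}
The last two steps use \eqref{eq:leib} and \eqref{eq:as}.
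\end{proof}

Next we examine what lies outside $H$. Let $\nu:B\to N=B/B_h$ be the quotient map. Define $\al:A\to\End N$ by $\al(a)\nu(b)=\nu(ab)$, and put $\bA=\al(A)$.

\begin{lem}\label{lem:N}
\begin{itemize}
\item[(i)] We have $\al(aa')=\al(a)\al(a')$. Thus $\bA$ is a commutative associative algebra acting faithfully on $N$.
\item[(ii)] We have $\al([a,b])\nu(b')=-\al([a,b'])\nu(b)$. For each $a$, the rule $\nu(b)\mapsto\al([a,b])$ defines an $\bA$-linear map $N\to\bA$ whose values have square zero.
\item[(iii)] We have $\al(B_hB)=0$. Thus $\langle\nu(b),\nu(b')\rangle=\al(bb')$ defines a symmetric $\F$-bilinear map $N\times N\to\bA$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the first identity in \eqref{eq:as}, read modulo $[A,A]$.

The formula in (ii) holds because $[a,b]b'+b[a,b']=[a,bb']\in[A,A]$. As $N$ is faithful, it follows that $f(\nu(b))=\al([a,b])$ is well defined. For $t\in\bA$ and $n,n'\in N$, we have $f(tn)n'=-f(n')tn=tf(n)n'$, so $f$ is $\bA$-linear. Also $f(n)n=0$, so $f(n)^2n'=-f(n')f(n)n=0$.

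By (ii), $\al([a,a']b)=\al([a,a'b])-\al(a')\al([a,b])=0$. For $x\in[A,A]$, we then have $\al((ax)b)=\al(a(xb))+\al([x,[a,b]])=0$, the last term vanishing by (ii) because $\nu(x)=0$. This proves (iii).
\end{proof}

Let $P$ be the ideal of $\bA$ generated by $\al([A,B])$. It is a nil ideal by (ii). Finally, set
\[
X_A=\{a\in A\mid \al(a)=0,\ \al([a,B])=0\},\qquad X_B=X_A'\cap B_h,\qquad X=X_A\oplus X_B .
\]

\begin{lem}\label{lem:X}
The space $X$ is a graded ideal of $\fa$ contained in $H$, and $[A,[A,A]]\subseteq X_A$.
\end{lem}

\begin{proof}
By \eqref{eq:leib}, $AX_A\subseteq X_A$. If $u\in X_A$, then $uB\subseteq B_h$. Hence $\al$ kills $[b',[u,b]]=(ub')b-u(b'b)$ by Lemma \ref{lem:N}\,(iii), and so $X_A$ is stable. Lemma \ref{lem:stable} now shows that $X$ is an ideal.

The space $[A,[A,A]]$ is spanned by the associators of $A$. The map $\al$ kills these, and the derivations $[\,\cdot\,,b]$ take associators to sums of associators.
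\end{proof}

\section{The coordinate algebra of a graded-simple Lie algebra of type $\C_2$}

A \emph{graded field} is a commutative associative graded algebra in which every nonzero homogeneous element is invertible.

\begin{thm}\label{thm:simple}
Let $G$ be any abelian group. A centerless $(\C_2,G)$-graded Lie algebra $\fsp_4(\fa)$ is graded-simple if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\fa$ is a graded associative algebra with graded involution $\sigma$, it is generated by its symmetric elements, and its only $\sigma$-invariant graded ideals are $0$ and $\fa$;
\item[(ii)] $\fa$ is of Clifford type, $A$ is a graded field, and the form on $B$ is nondegenerate.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $\fa$ has no graded ideals other than $0$ and $\fa$. If $N=0$, then $\fa=H$ is associative and generated by $A$, by Lemma \ref{lem:H}.

If $N\ne0$, then the nil ideal $P$ does not contain the identity of $\bA$. So $U=\al^{-1}(P)$ is a proper graded ideal of $A$. It contains $[A,B]$, and is therefore stable. By Lemma \ref{lem:stable}, $U\oplus U'$ is a proper graded ideal of $\fa$, so it is $0$. But $U'$ contains $[A,A]$, since $[a,a']b=[a,a'b]-a'[a,b]\in U$ and $[A,[A,A]]\subseteq[A,B]$. Thus all brackets vanish, and $\fa$ is of Clifford type.

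It remains to identify the ideals in the two cases. If $\fa$ is associative and generated by $A$, then its ideals in the sense of \ref{sub:coord} are exactly its $\sigma$-invariant associative ideals. If $\fa$ is of Clifford type, then the radical of the form is an ideal, and so is $J\oplus JB$ for every ideal $J$ of $A$. This shows that the conditions in (ii) are necessary. Conversely, under (ii) a nonzero graded ideal meets $A$ by nondegeneracy, and so it contains $1$.
\end{proof}

\begin{rem}
For a Lie $G$-torus, the homogeneous spaces of $\fa$ have dimension at most $1$, and their nonzero elements are invertible \cite[Sec.~4]{BY}. So Theorem \ref{thm:simple} contains the rank two case of the main theorem of \cite{BY}.

The proof of the dichotomy uses only \eqref{eq:as}, \eqref{eq:leib} and division by $2$. After rescaling the operations, these identities hold for the coordinates of any Jordan algebra with a triangle over a field of characteristic $\ne2$ \cite[Sec.~2]{LLS}. The dichotomy therefore holds for the graded-simple ones among these as well, with $G$ arbitrary.
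\end{rem}

\section{The coordinate algebra of a graded-prime Lie algebra of type $\C_2$}

We now assume that $\scl=\fsp_4(\fa)$ is graded-prime. Then every nonzero graded ideal of $\scl$ has centralizer $0$.

\begin{lem}\label{lem:ann}
\begin{itemize}
\item[(i)] The space $Z=\{b\in B\mid bB=0=[A,b]\}$ is $0$. Hence every nonzero graded ideal of $\fa$ meets $A$.
\item[(ii)] If $I$ is a nonzero graded ideal of $\fa$, and $a\in A$ satisfies $aI=0=[a,I]$, then $a=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:stable} with $U=0$, the space $Z$ is a graded ideal. The elements of $D_{Z,B}$ kill $A+Z$ and map $B$ into $Z$, and $D_{Z,Z}=0$. So $\widehat Z$ is abelian, and $Z=0$.

(ii) Let $y\in I$ and $z\in\fa$, each lying in $A$ or in $B$. If $z\in A$ or $y\in B$, then $(az)y=a(zy)+[z,[a,y]]=0$. If $z\in B$ and $y\in A$, then $y(az)=(ya)z-[a,[y,z]]=0$. It follows that $D_{a,y}=0$ and $D_{y,z}a=0$. By \eqref{eq:lie}, $\g\ot a$ centralizes $\widehat I$.
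\end{proof}

The argument splits according to whether the ideal $X$ vanishes.

\medskip\noindent\textbf{Case (i): $X\ne0$.}

\begin{prop}\label{prop:herm}
If $X\ne0$, then $\fa$ embeds in a graded associative algebra $R$ with graded involution, in such a way that $X$ is an associative subalgebra of $R$.
\end{prop}

\begin{proof}
Since $X$ is invariant under $\sigma$ and all $l_a,r_a$, it is a $\sigma$-invariant ideal of $(H,*)$. We write $X^k$ for its associative powers.

\emph{Step 1.} Let $K$ be the set of $m\in\fa$ such that $l(w)m=r(w)m=0$ whenever $\pi(w)\in X$. We claim that $K=0$.

The space $K$ is invariant under $\sigma$, $l_a$ and $r_a$, and $KX=0$ by \eqref{eq:lr}. If $a\in K\cap A$, then also $[a,X]=0$, so $a=0$ by Lemma \ref{lem:ann}\,(ii). Thus $K\subseteq B$ and $[A,K]=0$, and so $D_{A,A}K=0$ by \eqref{eq:Dad}. Note also that $D_{B_h,B}\subseteq D_{A,A}$ by \eqref{eq:D}. For $z\in K$, $b\in B$, $u\in X_A$ and $x\in X_B$, we obtain
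\begin{align*}
u(zb)&=(uz)b-[z,[u,b]]=0, & [u,zb]&=[u,z]b+z[u,b]=0,\\
x(zb)&=D_{x,b}z+b(xz)=0, & [zb,x]&=-[bx,z]-[xz,b]=0 .
\end{align*}
By Lemma \ref{lem:ann}, $zb=0$ for all $b$, and so $z\in Z=0$.

\emph{Step 2.} On $\fa/H\cong N$, both $l_a$ and $r_a$ act as $\al(a)$, and these operators commute. So $l(w)$ and $r(w)$ agree on $\fa/H$. By \eqref{eq:lr}, they both map $\fa$ into $H$ when $\pi(w)\in X$.

Suppose that $\pi(w)=0$. Then $l(w)=-r(w)$, so this operator commutes with all $l_a$ and all $r_a$. It also kills $H$. Hence $l(w)\fa\subseteq K=0$. It follows that $\fa$ is an $H$-bimodule under $\pi(w)*m=l(w)m$ and $m*\pi(w)=r(w)m$, and that
\[
X*\fa+\fa*X\subseteq H .
\]

If $X^k*m=0=m*X^k$, then $m=0$. Otherwise we could choose a nonzero space $X^i*m*X^j$ with $i,j\geq 0$ and $i+j$ maximal, where $X^0=\F1$, and this space would lie in $K$.

\emph{Step 3.} Let $R_0$ be the direct limit, as $k\to\infty$, of the spans of the homogeneous right $H$-module maps $X^k\to H$. Such a map sends $X^{k+j}$ into $X^j$, so composition makes $R_0$ a graded associative algebra. For $m\in\fa$, let $\lambda_m:X\to H$ be the map $x\mapsto m*x$. For $h\in H$ we have
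\[
\lambda_h\lambda_m=\lambda_{h*m},\qquad \lambda_m\lambda_h=\lambda_{m*h}.
\]
So $\lambda$ preserves all brackets, and by \eqref{eq:lr} it preserves all products with one factor in $H$.

It remains to show that $\delta=\hf(\lambda_b\lambda_{b'}+\lambda_{b'}\lambda_b)-\lambda_{bb'}$ is $0$ in $R_0$. Let $u\in X_A$, so that $ub\in H$. The identities
\[
u(bb')=(ub)b'-[b,[u,b']],\qquad [u,bb']=[u,b]b'+b[u,b']
\]
hold in $\fa$ and in every associative algebra, and $\lambda$ preserves their right-hand sides. Hence $\lambda_u\delta+\delta\lambda_u=0$ and $\lambda_u\delta-\delta\lambda_u=0$ as maps on $X^3$. So $\delta$ vanishes on $X_A*X^3$.

The space $Y=X_A*H$ is a $\sigma$-invariant ideal of $H$, because $a*u=2au-u*a$. Every element of $X/Y$ is skew, so $X/Y$ is anticommutative as well as associative. Therefore $X^3\subseteq Y$, and $\delta$ vanishes on $X^6$.

Give $R=R_0\times R_0^{\mathrm{op}}$ the exchange involution. The map $m\mapsto(\lambda_m,\lambda_{\sigma m})$ preserves the operations of $\fa$, is injective by Step 2, and is multiplicative on $(H,*)$.
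\end{proof}

\noindent\textbf{Case (ii): $X=0$.}
\medskip

If $[A,B]=0$, then $[a,a']b=[a,a'b]-a'[a,b]=0$. Thus $[A,A]\subseteq Z=0$, and $\fa$ is of Clifford type. So \emph{we assume that $X=0$ and $[A,B]\ne0$.}

Let $\La=\bigoplus_{m\geq 0}\La^m$ be the exterior algebra of the $\bA$-module $N$, and let $\La^+=\bigoplus_{m\ge1}\La^m$. For $t\in\bA$ and $n,n'\in N$, put
\[
\kappa(t,n,n')=\langle tn,n'\rangle-t\langle n,n'\rangle .
\]
By \eqref{eq:as},
\begin{equation}\label{eq:kappa}
\kappa\big(\al(a),\nu(b),\nu(b')\big)=\al([b,[a,b']])\in P .
\end{equation}

\begin{lem}\label{lem:br}
There is a super-skew map $\{\,,\,\}:\La^+\times\La^+\to\La$ of degree $-2$ that satisfies the Leibniz rule and has $\{n,n'\}=\langle n,n'\rangle$. For $t\in\bA$ and $\omega=n\omega'$ with $\omega'\in\La$,
\begin{equation}\label{eq:star}
\{n',t\omega\}-t\{n',\omega\}=\kappa(t,n,n')\,\omega' .
\end{equation}
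\end{lem}

\begin{proof}
The exterior algebra of $N$ over $\F$ is a free supercommutative algebra. So $\langle\,,\,\rangle$ extends to a biderivation of it with values in $\La$. We obtain $\La^+$ from its positive part by factoring out the ideal generated by the elements $\rho=(tn)\wedge n''-n\wedge(tn'')$. Now
\[
\{n',\rho\}=\kappa(t,n,n')n''+\kappa(t,n'',n')n=0 ,
\]
by \eqref{eq:kappa} and Lemma \ref{lem:N}\,(ii). Hence the biderivation descends to $\La^+$. Equation \eqref{eq:star} is the Leibniz rule applied to $t\omega=(tn)\omega'$ and $\omega=n\omega'$.
\end{proof}

We shall localize $\La$ along $N$. The next lemma guarantees that no part of $\fa$ is lost in doing so. For $m\geq1$, set
\[
T_m=\{t\in\bA\mid t\La^m=0\},\qquad U_m=\{u\in A\mid\al(u)\in T_m,\ \al([u,B])\subseteq T_m\}.
\]

\begin{lem}\label{lem:tors}
$U_m=0$ for all $m\ge1$.
\end{lem}

\begin{proof}
The space $U_m$ is graded, and $AU_m\subseteq U_m$ by \eqref{eq:leib}. If $t\in T_m$ and $\omega'\in\La^m$, then both terms on the left of \eqref{eq:star} vanish, so $\kappa(t,n,n')\in T_m$. By \eqref{eq:kappa}, $U_m$ is stable.

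We have $U_1=X_A=0$. Suppose that $m\ge2$ is minimal with $U=U_m\ne0$.

Let $f:N\to\bA$ be one of the maps of Lemma \ref{lem:N}\,(ii). Since $f(n)n=0$, the rule $n_1\cdots n_m\mapsto f(n_1)n_2\cdots n_m$ defines an $\bA$-linear map $\La^m\to\La^{m-1}$. It follows that
\begin{equation}\label{eq:TP}
T_mP\subseteq T_{m-1}.
\end{equation}
Together with \eqref{eq:leib}, this gives $U[A,B]\subseteq U_{m-1}=0$.

We show next that $[U,A]=0$. Let $u\in U$, and put $t=\al(u)$, $\bar a=\al(a)$, $n=\nu(b)$ and $n'=\nu(b')$. We have $\al([u,a]b)=0$ by Lemma \ref{lem:N}\,(iii). From $[u,a]b=[u,ab]-a[u,b]$ we get
\[
\al\big(\big[\,[u,a]b,\,b'\big]\big)=-\big(\kappa(t,n',\bar an)-\bar a\,\kappa(t,n',n)\big)-\al([u,b])\,\al([a,b']).
\]
The last term lies in $T_{m-1}$ by \eqref{eq:TP}. To treat the first, take $\omega'\in\La^{m-1}$ and put $\omega=n'\omega'$. Then $t\omega=0$, so \eqref{eq:star} gives
\[
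\big(\kappa(t,n',\bar an)-\bar a\,\kappa(t,n',n)\big)\omega'=-t\big(\{\bar an,\omega\}-\bar a\{n,\omega\}\big).
\]
By the Leibniz rule and \eqref{eq:kappa}, the right side lies in $tP\La^{m-1}$, which is $0$ by \eqref{eq:TP}. Therefore $[u,a]b\in U_{m-1}=0$. Also $[A,[u,a]]=0$ by Lemma \ref{lem:X}, so $[u,a]\in Z=0$.

Now $a(ub)=(au)b$, and $I=U\oplus UB$ is a nonzero graded ideal by Lemma \ref{lem:stable}. Any $c\in[A,B]$ satisfies $cU=0=[c,U]$, and hence
\[
c(ub)=(cu)b-[u,[c,b]]=0,\qquad [c,ub]=[c,u]b+u[c,b]=0 .
\]
Lemma \ref{lem:ann}\,(ii) forces $[A,B]=0$, contrary to our assumption.
\end{proof}

\begin{prop}\label{prop:pois}
If $X=0$ and $[A,B]\ne0$, then $\fa$ embeds in $\fa(Q)$ for some graded Poisson superalgebra $Q$.
\end{prop}

\begin{proof}
We use the familiar device of replacing a family of alternating variables by one generic odd element, and then we invert the image of that element.

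\emph{Step 1: the algebra $Q$.} Choose a homogeneous basis $(b_i)$ of $B$, and odd variables $\theta_i$ of $G$-degree $-\deg b_i$. Let $\Omega$ consist of the formal sums $\sum_S\theta_S\omega_S$, where $\theta_S$ runs over the monomials in the $\theta_i$ and $\omega_S\in\La$. We require each sum to involve only finitely many $\theta$-degrees, exterior degrees and $G$-degrees. Then $\Omega$ is a supercommutative algebra for the total parity. Let $\Omega^j$ and $\Omega^+$ consist of the sums with coefficients in $\La^j$ and $\La^+$, respectively. The element
\[
\xi=\sum_i\theta_i\,\nu(b_i)\in\Omega^1
\]
is even and has $G$-degree $0$. The coefficients of $\xi^m$ are the elements $\pm m!\,\nu(b_{i_1})\cdots\nu(b_{i_m})$. So for $t\in\bA$,
\begin{equation}\label{eq:xi}
t\xi^m=0\iff t\in T_m .
\end{equation}

The bracket of Lemma \ref{lem:br} extends coefficientwise, with the sign rule, to a map $\Omega^+\times\Omega^+\to\Omega$. Every element of $\Omega[\xi^{-1}]$ has the form $\omega\xi^{-k}$ with $\omega\in\Omega^+$. So the quotient rule extends the bracket to a super-skew biderivation of $\Omega[\xi^{-1}]$. Let $Q$ be the subalgebra generated by $\Omega^1$ and $\xi^{-1}$. It contains $\Omega^0$, since $\Omega^0\xi\subseteq\Omega^1$, and so it is closed under the bracket. We use the same symbols for elements of $\La$ and their images in $Q$.

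We shall cancel $\nu(b)$ as follows. Suppose that $q\,\nu(b)=0$ for all $b$, and that one fixed power of $\xi$ turns all these equations into equations in $\Omega$. Multiplying the equation for $b_i$ by $\theta_i$ and summing gives $q\xi=0$, so $q=0$. A fixed power of $\xi$ suffices in every application below, because each equation is derived from equations in $\Omega$ by a fixed finite number of products and brackets.

The Leibniz rule gives $\{t,n\}n'=t\{n',n\}-\{tn',n\}$. By \eqref{eq:kappa}, this says that
\begin{equation}\label{eq:an}
\{\al(a),\nu(b)\}\,\nu(b')=\al([[a,b],b']).
\end{equation}
From \eqref{eq:an} and \eqref{eq:cyc}, the cyclic sum of $\{\{n_1,n_2\},n_3\}\,n$ over $n_1,n_2,n_3$ is $0$. By the Leibniz rule, this expression can be computed using only brackets of elements of $N$. So the identity extends coefficientwise, with the sign rule, to $\Omega^1$. Taking $n=\xi$ gives the Jacobi identity on $\Omega^1$. The Jacobiator is a derivation in each argument, so it vanishes on $Q$. Thus $Q$ is a Poisson superalgebra.

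\emph{Step 2: the homomorphism.} Define an odd element $\vp(a)$ and an even element $\beta(b)$ of $Q$ by
\[
\vp(a)=-\xi^{-1}\sum_i\theta_i\,\al([a,b_i]),\qquad \beta(b)=\xi^{-1}\sum_i\theta_i\,\vp(bb_i).
\]
Lemma \ref{lem:N}\,(ii) gives
\begin{equation}\label{eq:phi}
\vp(a)\nu(b)=\al([a,b]).
\end{equation}
Hence \eqref{eq:cyc} gives $\vp(b'b_i)\nu(b)+\vp(bb_i)\nu(b')+\vp(bb')\nu(b_i)=0$. Multiplying on the left by $\theta_i$ and summing, we get
\begin{equation}\label{eq:beta}
\vp(bb')=\nu(b)\beta(b')+\nu(b')\beta(b).
\end{equation}

Define $\iota(a)=(\al(a),\vp(a))$ and $\iota(b)=(\nu(b),\beta(b))$. We check the five formulas \eqref{eq:P}, writing $\al=\al(a)$, $\nu'=\nu(b')$, and so on. The first components are correct by Lemma \ref{lem:N}, \eqref{eq:phi} and the definitions. The second components of $aa'$ and $[a,b]$ follow from \eqref{eq:leib} and \eqref{eq:an}, by \eqref{eq:phi} and cancellation. The second component of $bb'$ is \eqref{eq:beta}.

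For $ab$, apply $\vp$ to $(ab)b'=a(bb')+[b,[a,b']]$ and use the formulas just proved:
\begin{align*}
\al\nu\beta'+\nu'\beta(ab)&=\al(\nu\beta'+\nu'\beta)+\{\nu,\nu'\}\vp-\{\vp\nu',\nu\}\\
&=\al\nu\beta'+\nu'\big(\al\beta+\{\vp,\nu\}\big).
\end{align*}
For $[a,a']$, apply $\vp$ to $[a,a']b=[a,a'b]-a'[a,b]$:
\[
\nu\,\beta([a,a'])=\{\al,\al'\nu\}-\al'\{\al,\nu\}-\vp\nu\vp'=\nu\big(\{\al,\al'\}+\vp\vp'\big).
\]
Cancelling $\nu'$ and $\nu$ gives the two remaining formulas.

\emph{Step 3: injectivity.} Suppose that $\iota(u)=0$ with $u\in A$. Then there is an $m$ such that $\xi^m$ kills both $\al(u)$ and $\sum_i\theta_i\al([u,b_i])$ in $\Omega$. Multiplying the second equation by $\nu(b)$ gives $\al([u,b])\xi^{m+1}=0$ for all $b$. By \eqref{eq:xi} and Lemma \ref{lem:tors}, $u\in U_{m+1}=0$. So the graded ideal $\ker\iota$ does not meet $A$, and it is $0$ by Lemma \ref{lem:ann}\,(i).
\end{proof}

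The Poisson construction cannot be avoided, even when $G=0$.

\begin{prop}\label{prop:ex}
Let $Q$ be the Grassmann algebra on $w_1,w_2,\dots$, with $\{w_i,w_j\}=\delta_{ij}$. Then $\fsp_4(\fa(Q))$ is prime. Its coordinate algebra is not of Clifford type and does not embed in an associative algebra.
\end{prop}

\begin{proof}
We have $\La(V)\ot Q=\La(E)$, where $E$ is the span of $V$ and the $w_i$. The bracket comes from a nondegenerate symmetric form on $E$. Consider the Lie algebra $\mathcal M=\bigoplus_{k\ge1}\La^{2k}(E)$, and fix an orthogonal basis $(e_i)$ of $E$. On a monomial not involving $e_j$, the operator $\ad(e_ie_j)$ replaces $e_i$ by $e_j$, up to a nonzero scalar, and it gives $0$ if $e_i$ is absent.

Given $0\ne f\in\mathcal M$, choose a monomial of $f$ of maximal degree $2k$. Replace its factors, one at a time, by basis vectors not used before. This kills every other monomial of $f$. Further replacements show that the ideal generated by $f$ contains $\La^{2k}(E)$. Since $[\La^{2k}(E),\La^{2l}(E)]\ne0$, the algebra $\mathcal M$ is prime.

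The same argument shows that $\g=\La^2(V)$ generates $\mathcal M$ as an ideal. The subalgebra generated by the nonzero root spaces is an ideal containing $\g$, so it equals $\mathcal M$. Hence $\mathcal M=\fsp_4(\fa(Q))$.

Take $a=(w_1w_2,0)$ and $a'=(0,w_1)$ in $A$, and $b=(w_3,0)$ in $B$. By \eqref{eq:P},
\[
[a,a']=0,\qquad D_{a,a'}b=-(0,w_2w_3)\ne0 .
\]
In an associative algebra $D_{a,a'}b=[[a,a'],b]$, and in an algebra of Clifford type $D_{a,a'}=0$.
\end{proof}

The results above, together with the facts recalled in \ref{sub:coord} for $r\geq3$, prove our main theorem.

\begin{thm}\label{thm:main}
Let $G$ be any abelian group. A graded-prime $(\C_r,G)$-graded Lie algebra $\scl$ is isomorphic to $\fsp_{2r}(\fa)$, where $\fa$ is as follows.
\begin{itemize}
\item If $r\ge4$, then $\fa$ is graded associative with graded involution.
\item If $r=3$, then $\fa$ is graded alternative with graded involution, and its symmetric elements lie in its nucleus.
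\item If $r=2$, then at least one of the following holds:
\begin{itemize}
\item[(H)] $\fa$ embeds in a graded associative algebra $R$ with graded involution, and some nonzero graded ideal of $\fa$ is an associative subalgebra of $R$;
\item[(C)] $\fa$ is of Clifford type;
\item[(P)] $\fa$ embeds in $\fa(Q)$ for a graded Poisson superalgebra $Q$.
\end{itemize}
\end{itemize}
Case {\rm(P)} cannot be omitted. If $r=2$ and $\scl$ is graded-simple, then $\fa$ itself is associative or of Clifford type.
\end{thm}

The theorem does not say which subalgebras of $R$ or of $\fa(Q)$ give graded-prime Lie algebras. Characteristic zero is used in \eqref{eq:xi}, and we make no claim about (P) in positive characteristic.

Under either of two standard hypotheses, the Poisson case is not needed. Recall that $x\in\scl$ is an \emph{absolute zero divisor} if $(\ad x)^2=0$.

\begin{cor}\label{cor:fg}
Let $\scl$ be a graded-prime $(\C_2,G)$-graded Lie algebra. If $\scl$ is finitely generated, or if it has no nonzero homogeneous absolute zero divisor, then {\rm(H)} or {\rm(C)} holds.
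\end{cor}

\begin{proof}
Suppose that neither (H) nor (C) holds. Then $X=0$ and $[A,B]\ne0$.

For a finite subset $S\subseteq B$, put $B_S=B_h+AS$. The spaces
\[
(\g\ot A)+(\fs\ot B_S)+D_{A,A}+D_{B_S,B_S}
\]
form a directed family of subalgebras with union $\scl$. If $\scl$ were finitely generated, then $N$ would be a finitely generated $\bA$-module. We would then have $\La^m=0$ and $U_m=A$ for large $m$, contradicting Lemma \ref{lem:tors}.

By Proposition \ref{prop:pois} and \eqref{eq:P}, the algebra $A$ is associative, and each element $[a,b]$ has cube $0$. So there is a homogeneous $0\ne c\in A$ with $c^2=0$. Let $e\in\g_\mu$ be a nonzero vector for a long root $\mu$. Then $(\ad(e\ot c))^2$ kills every weight space other than $\scl_{-\mu}=\g_{-\mu}\ot A$. By \eqref{eq:lie}, it sends $\g_{-\mu}\ot a$ into the span of
\[
e\ot c(ca),\qquad e\ot[c,[c,a]],\qquad e\ot D_{c,a}c .
\]
These vanish because $A$ is associative and $c^2=0$. Thus $e\ot c$ is a nonzero homogeneous absolute zero divisor.
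\end{proof}

\end{document}
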